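\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Heavy-Quark Combination in Quark-Gluon Matter:\\ a Self-Calibrating Probe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectrum of heavy hadrons formed by combination in a heavy ion collision contains three factors: the heavy quark distribution, the light parton distribution of the quark-gluon matter, and the combination matrix element. Existing ways of measuring the second factor take the third, or at least its shape, as an input. We prove that, for uncorrelated on-shell quarks and under an integrability condition, the heavy hadron spectra fix all three up to normalization. At exact quark masses, the distributions follow from the ground state of a Schr\"odinger operator on velocity space. Its potential is read from the spectrum at threshold and is the same for mesons and baryons. In the heavy quark limit any window of invariant mass suffices, and so do the inclusive spectra of two narrow mesons, one of them at threshold. In that limit, ratios of matrix elements have the same worst-case error as if both distributions were known. Recoil, correlations and experimental errors enter explicit bounds.
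\end{abstract}

\section{Introduction}

Experiments at RHIC and the LHC aim at a quantitative description of the quark-gluon matter (QGM) which they create. Hadrons formed by combination \cite{comb} are suited to this purpose, since their spectra are built from the momentum distributions of the partons in the matter. The obstacle is that the probability of combination is nonperturbative. A distribution extracted with one combination rule need not agree with that extracted with another.

Li \cite{li} proposed to overcome this with a heavy quark. In the collinear approximation he factorized the heavy meson spectrum into a hard cross section, a parton distribution of the QGM and a twist-4 combination matrix element. The distribution can then be measured if two inputs are supplied. One is the heavy quark spectrum, calculated in perturbative QCD. The other is the matrix element, to be taken from processes such as leading charm production \cite{lead}. Neither is easy to obtain. The medium changes the spectrum before combination takes place, and the matrix elements of the two processes are related by an integral equation which is left open in \cite{li}.

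Later models removed the collinear approximation. Four-momentum is conserved in resonance recombination \cite{rr,hr} and in local cluster formation \cite{torino}. In the comparison of models in \cite{zhao}, and in recent calculations \cite{recent}, the light partons are taken to be thermal and the combination kernel is modelled. Parton distributions have also been extracted from data, using baryon-to-meson ratios \cite{chen} or a joint description of light and charm hadrons \cite{evc}. These extractions are the closest to our aim. They do not need the normalization of the kernel, but they fix its shape by requiring all constituents to have equal velocity. We know of no earlier result in which all three factors are left free.

In this note we show that both inputs of \cite{li} can be dropped. Only the two quark masses are assumed known. The main points are:

1) At exact masses, the dependence of the spectrum on invariant mass at threshold determines both quark distributions by an explicit formula. The matrix element then follows at every measured mass. The formula also covers baryons, which were not treated in \cite{li}. For mesons and analytic distributions, any open region of mass and velocity gives uniqueness.

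2) In the heavy quark limit, the spectra at any two masses fix the ratio of the two matrix elements. The error bound is optimal and does not depend on the unknown distributions.

3) In the same limit, both distributions are determined by an arbitrary mass window, or by one narrow meson at threshold and one above it. No smoothness is needed, and the error is linear in that of the data when a certain spectral gap is open.

Deep inelastic scattering measures parton distributions because the vertex of the probe is known. Here the vertex is unknown, but it depends on one Lorentz invariant, while the spectrum depends on four variables. This redundancy calibrates the probe. Redundant data remove unknown factors in a similar way in time-of-flight tomography \cite{pet}, and a positive eigenvector does so in Ross's recovery theorem \cite{ross}. Our Equation (\ref{recip}) is related to the cross relation of blind deconvolution \cite{xu}. Spherical means \cite{helg}, ground-state identities \cite{bo} and the gap estimate for eigenvectors \cite{dk} are standard tools.

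Section 2 gives the production formula and proves point 1). Section 3 proves points 2) and 3). Section 4 treats a thermal medium in closed form and shows the limits of the hypotheses. We conclude in Section 5.

\section{Combination of heavy quark with light partons at exact masses}

We consider $Q+\bar q\to H$, where $H$ is a meson resonance or a hadronic system such as $D\pi$. Its total momentum is $P=Mv$ with $v^2=1$. Four-velocities form a hyperbolic space, with measure $dv=d^3{\bf v}/v^0$ and with the relative rapidity as distance. We write $\nabla$ and $\Delta$ for its gradient and Laplacian.

The physical assumptions are the following.

(a) The two partons are unpolarized and on shell, with masses $m>\mu>0$. Combination conserves four-momentum, and its probability is a Lorentz invariant function of the incoming momenta.

(b) The partons are uncorrelated. That is, their phase space densities give a pair density
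\begin{equation}
\varrho(p,k)\equiv\int d^4x\,f_Q(x,p)f_{\bar q}(x,k)=F(p/m)\,f(k/\mu),
\label{pair}
\end{equation}
with positive continuous $F$ and $f$.

These correspond to the process-independent matrix element and the uncorrelated source of \cite{li}. Assumption (b) is relaxed in Section 3. The function $f$ is the parton distribution of the QGM, and need be neither thermal nor isotropic. The function $F$ counts the heavy quarks which are still unbound. It includes their energy loss and their depletion by competing channels.

The number of combinations is the gain term of the Boltzmann equation, as in \cite{rr}:
\begin{align}
\frac{d{\cal N}}{d^4P}&=\int\frac{d^3p}{(2\pi)^32p^0}\frac{d^3k}{(2\pi)^32k^0}\,
\varrho(p,k)\,w\,\delta^4(P-p-k),\\
w&=\overline{\sum_H}\,(2\pi)^4\delta^4(p+k-P_H)\,|\langle H|{\cal T}|p,k\rangle|^2 .
\end{align}
The sum runs over the final states of the chosen channel, and the bar averages initial spins and colours. By (a), $w$ depends on $M$ alone, to all orders in the coupling.

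In the rest frame of $P$ the partons have opposite momenta of size
\[
q=\frac{1}{2M}\sqrt{[M^2-(m+\mu)^2][M^2-(m-\mu)^2]} .
\]
The two-body phase space is $q\,d\Omega/4M$, and $d^4P=M^3dM\,dv$. Hence
\begin{equation}
N(M,v)\equiv\frac{d{\cal N}}{dM\,dv}=W(M)\,\big\langle F(p/m)f(k/\mu)\big\rangle ,
\qquad W=\frac{\pi qM^2w}{(2\pi)^6},
\label{master}
\end{equation}
where $\langle\cdots\rangle$ averages over the direction of the relative momentum. For a narrow state, $N$ and $W$ are integrated over the peak. At $q=0$ one has $p=zP$ and $k=(1-z)P$ with $z=m/M$, which is the comoving configuration of \cite{li}. There the spectrum shows only the product $Ff$.

We include baryons by allowing $j=1$ or $2$ light partons, each with mass $\mu$ and distribution $f$. The threshold is $M_0=m+j\mu$. For $j=2$ the average in (\ref{master}) contains $Fff$. It runs over three-body phase space, weighted with the transition probability and normalized to one. In this case only, we assume that the probability divided by its phase space mean tends uniformly to one at threshold.

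The matrix element cancels in the observable
\begin{equation}
R(M,v)=\ln\frac{N(M,v)}{N(M,v_0)},
\end{equation}
where $v_0$ is any reference velocity. We expand $R$ in $t=M-M_0$, taking $F$ and $f$ twice continuously differentiable.

Label the constituents by $i=0,\dots,j$, with $m_0=m$, $\phi_0=\ln F$, and $m_i=\mu$, $\phi_i=\ln f$ for $i\geq1$. In normal coordinates centred at $v$, their velocities are ${\bf y}_i={\bf q}_i/m_i+O(t^{3/2})$, where ${\bf q}_i$ are the rest frame momenta. Rotation invariance gives $\langle{\bf y}_i\rangle=0$ exactly. As $t\to0$, the vectors ${\bf x}_i=\sqrt{m_i}\,{\bf y}_i$ become uniformly distributed on the sphere $\sum{\bf x}_i^2=2t$ in the $3j$-dimensional space $\sum\sqrt{m_i}\,{\bf x}_i=0$. Their covariance is $2t/3j$ times the projector on that space, so
\begin{equation}
\langle y_i^\alpha y_l^\beta\rangle=\frac{2t}{3j}\,\delta^{\alpha\beta}
\Big(\frac{\delta_{il}}{m_i}-\frac1{M_0}\Big)+o(t).
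\end{equation}
With $n=\sum_i\phi_i(v)$, a Taylor expansion to second order gives
\begin{equation}
\ln\frac NW=n+\frac t{3j}\Big[\sum_i\frac{\Delta\phi_i+|\nabla\phi_i|^2}{m_i}
-\frac{\Delta n+|\nabla n|^2}{M_0}\Big]+o(t).
\label{taylor}
\end{equation}
Put $\psi=\mu^{-1}\ln f-m^{-1}\ln F$. Then
\[
\frac{\ln f}{\mu}=\frac{n+m\psi}{M_0},\qquad \frac{\ln F}{m}=\frac{n-j\mu\psi}{M_0}.
\]
On substitution in (\ref{taylor}) the terms $|\nabla n|^2$ and $\nabla n\cdot\nabla\psi$ cancel, and
\begin{equation}
\ln\frac NW=n+\frac t{3M_0}\Big[\Delta n+(m-\mu)\Delta\psi+m\mu|\nabla\psi|^2\Big]+o(t).
\label{expand}
\end{equation}
The last two terms in the bracket add up to $\frac{(m-\mu)^2}{m\mu}\,\Delta\Psi/\Psi$, where
\begin{equation}
\Psi=\exp\Big(\frac{m\mu\,\psi}{m-\mu}\Big)=\Big(\frac{f^m}{F^\mu}\Big)^{1/(m-\mu)} .
\end{equation}
Since $R(M_0,v)=n(v)-n(v_0)$, we obtain a linear equation for $\Psi$:
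\begin{equation}
(-\Delta+V)\Psi=E\Psi,\qquad
V=\frac{m\mu}{(m-\mu)^2}\Big(3M\frac{\partial R}{\partial M}-\Delta R\Big)_{M=M_0}.
\label{schr}
\end{equation}
The potential $V$ is measured. The constant $E$ collects the terms evaluated at $v_0$ and is unknown.

Positivity fixes both $E$ and $\Psi$. Let $\Psi$ and $\Psi'$ be positive solutions with $\int\Psi^2=\int\Psi'^2=1$, belonging to $(V,E)$ and $(V',E')$, and let $V-V'$ be bounded. Set $G=\Psi'/\Psi$ and $D=V-E-V'+E'$. Then
\[
\nabla\cdot(\Psi^2\nabla G)=\Psi\Delta\Psi'-\Psi'\Delta\Psi=-D\Psi\Psi' .
\]
Multiply by $\chi^2G$, with $\chi$ of compact support, and integrate by parts:
\[
\int\Psi^2|\nabla(\chi G)|^2\,dv=\int\big(D\chi^2+|\nabla\chi|^2\big)\Psi'^2\,dv .
\]
Take $0\leq\chi\leq1$ and $|\nabla\chi|\leq1$, with $\chi=1$ on a ball whose radius tends to infinity. The last term vanishes in the limit, and $\int\Psi'^2|\nabla\ln G|^2\leq\int D\Psi'^2$. Exchanging the two solutions gives $\int\Psi^2|\nabla\ln G|^2\leq-\int D\Psi^2$. The sum of these inequalities implies
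\begin{equation}
\int(\Psi^2+\Psi'^2)\Big|\nabla\ln\frac{\Psi'}{\Psi}\Big|^2dv\leq\sup(V-V')-\inf(V-V').
\label{stab}
\end{equation}
This bounds the effect of an error in the potential. For $V=V'$ it gives $\Psi=\Psi'$.

The threshold need not be observed if $j=1$ and $F,f$ are real analytic. The average in (\ref{master}) is then analytic in $M>M_0$ and $v$, and so is $R$, which does not contain $W$. Suppose that two such pairs give the same positive spectrum on an open set, and choose $v_0$ among its velocities. Their functions $R$ agree on an open set, hence everywhere, and so do their potentials. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Assume (a) and (b), with $F,f$ twice continuously differentiable and $\int\Psi^2dv<\infty$. Let $W>0$ on an arbitrarily short mass interval starting at threshold. Within this class, the spectrum on that interval determines $F$ and $f$ up to constant factors:
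\begin{equation}
f\propto\big[e^{\mu R(M_0,v)}\,\Psi^{m-\mu}\big]^{1/M_0},\qquad
F\propto e^{R(M_0,v)}f^{-j},
\label{recon}
\end{equation}
where $\Psi$ is the unique positive normalized solution of (\ref{schr}). Equation (\ref{master}) then gives $W$, up to a constant, at every measured mass. For mesons with real analytic $F,f$, uniqueness already follows from the spectrum on any open set of $(M,v)$ where $W>0$.}
\medskip

The integrability condition says that the heavy quarks are harder than the medium. It holds if $f$ falls exponentially and $F$ no faster than a power. It also holds if both fall as $(v^0)^{-\alpha}$ with $\alpha>1$.

Equation (\ref{schr}) contains a scaling law. If mesons and baryons are formed from the same $F$ and $f$, they have the same $\Psi$. The quantity $(3M\partial_M-\Delta)R$, taken at the respective thresholds, must then be the same function of $v$ in both channels, up to an additive constant. This tests (a) and (b) without fitting any distribution.

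\section{The combination matrix elements from the same spectra}

We now treat mesons away from threshold, without taking derivatives of the data. In (\ref{master}) the light and heavy quark velocities lie at distances $r$ and $r_Q$ from $v$, where
\[
\sinh r=q/\mu,\qquad \sinh r_Q=q/m .
\]
We label the mass by $r$, and write $N_r(v)$ and $W_r$. Let $A_r$ be the operator which averages a function over the sphere of radius $r$ about $v$, and put $u_r=A_rf$. For $m\to\infty$ at fixed $r$, Equation (\ref{master}) becomes $N_r=W_rFu_r$.

Let data be given for $r$ in a set ${\cal R}$. We call a positive triple $(W,F,f)$ a {\it fit of accuracy $\delta$} if $f$ is continuous and square integrable and
\begin{equation}
\Big|\ln\frac{N_r(v)}{W_rF(v)u_r(v)}\Big|\leq\delta
\qquad\mbox{for all $r\in{\cal R}$ and all $v$.}
\label{fit}
\end{equation}
This definition accommodates finite mass and correlations. Suppose that $|\nabla\ln F|\leq L$, that (b) is weakened to $|\ln(\varrho/Ff)|\leq\delta_{\rm corr}$, and that $\ln N$ is measured within $\delta_{\rm exp}$. In the average (\ref{master}), $F(p/m)/F(v)$ lies between $e^{-Lr_Q}$ and $e^{Lr_Q}$. The true triple is therefore a fit of accuracy
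\begin{equation}
\delta=\delta_{\rm exp}+\delta_{\rm corr}+L\max_{\cal R}r_Q .
\label{budget}
\end{equation}
It remains to show that any two fits are close.

We need two properties of $A_r$. First, its kernel
\[
A_r(v,v')=\frac{\delta(v\cdot v'-\cosh r)}{4\pi\sinh r}
\]
is symmetric, positive and normalized. Thus $A_r$ is a symmetric contraction for the product $(h_1,h_2)=\int h_1h_2\,dv$. Second, two isotropic steps of lengths $r$ and $s$ end at a distance $d$ given by $\cosh d=\cosh r\cosh s-\sinh r\sinh s\cos\vartheta$, with $\cos\vartheta$ uniform. Hence
\begin{equation}
A_rA_s=\int_{|r-s|}^{r+s}\frac{\sinh x\,dx}{2\sinh r\sinh s}\,A_x=A_sA_r .
\label{prod}
\end{equation}
For any two square integrable distributions $f$ and $f'$, these properties give the reciprocity relation
\begin{equation}
(u_r,u'_s)=(f,A_rA_sf')=(u_s,u'_r).
\label{recip}
\end{equation}

Take two fits of accuracies $\delta$ and $\delta'$, and put $\epsilon=\delta+\delta'$. By (\ref{fit}),
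\begin{equation}
u'_r=c_r\,g\,u_r\,e^{\theta_r},\qquad c_r=\frac{W_r}{W'_r},\quad g=\frac F{F'},\quad |\theta_r(v)|\leq\epsilon .
\label{two}
\end{equation}
Inserting this in (\ref{recip}) we find
\[
c_s\int g\,u_ru_s\,e^{\theta_s}dv=c_r\int g\,u_ru_s\,e^{\theta_r}dv .
\]
Both sides are finite and positive. The two integrands differ by a factor of at most $e^{2\epsilon}$, whatever $g$ may be. This gives our second result.

\medskip\noindent
{\bf Result 2.} {\it Any two fits to the same data, of accuracies $\delta$ and $\delta'$, satisfy
\begin{equation}
\Big|\ln\frac{W'_r}{W'_s}-\ln\frac{W_r}{W_s}\Big|\leq2(\delta+\delta')
\qquad\mbox{for all } r,s\in{\cal R}.
\label{wbound}
\end{equation}}

The bound is attained even when the two fits share the same $F$ and $f$. To see this, start from an exact fit, multiply $(W_r,W_s)$ by $(e^{-\delta},e^{\delta})$ to get one fit, and by $(e^{\delta'},e^{-\delta'})$ to get the other. Not knowing the distributions thus adds nothing to the worst-case error.

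To determine the distributions we consider two kinds of data:

(A) two narrow mesons, one at threshold, so that ${\cal R}=\{0,b\}$ with $b>0$; here we set $a=0$;

(B) any mass window, ${\cal R}=[a-b,a+b]$ with $0<b\leq a$.

In both cases $A_bA_a=\int A_r\,d\nu(r)$, with a probability measure $\nu$ supported in ${\cal R}$. In case (A) it is the point mass at $b$, and in case (B) it is given by (\ref{prod}). Write $u=u_a$ and define
\[
U=\frac{A_bu}{u}=\int\frac{u_r}{u_a}\,d\nu(r),
\]
and likewise $U'$. By (\ref{two}) and (\ref{wbound}), $u'_r/u'_a$ and $u_r/u_a$ differ by a factor of at most $e^{4\epsilon}$. Therefore $U'=Ue^{\sigma}$ with $|\sigma(v)|\leq4\epsilon$.

Consider ${\cal K}=U^{-1}A_b$ in the Hilbert space with norm $\|h\|_U^2=\int Uh^2dv$. This space contains $u$, since $\|u\|_U^2=(u,A_bu)$. It contains $u'$ as well, since $U\leq e^{4\epsilon}U'$. We have
\begin{equation}
{\cal K}u=u,\qquad {\cal K}u'=e^{\sigma}u' .
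\label{eig}
\end{equation}
For $h=Gu$, expanding the square verifies the identity
\[
\|h\|_U^2\mp(h,A_bh)=\frac12\iint A_b(v,v')\,u(v)u(v')\,[G(v)\mp G(v')]^2\,dv\,dv' .
\]
So ${\cal K}$ is self-adjoint, with $-1\leq{\cal K}\leq1$. If ${\cal K}h=h$, then $G(v)=G(v')$ for almost all pairs at distance $b$. By (\ref{prod}) with $r=s=b$, the same holds for almost all pairs closer than $2b$. Hence $G$ is constant, and the eigenvalue $1$ is simple.

Let $1-\lambda$ be the top of the spectrum of ${\cal K}$ on the complement of $u$, and let $u'_\perp$ be the component of $u'$ in that complement. Equation (\ref{eig}) gives
\begin{equation}
\lambda\|u'_\perp\|_U\leq\|(1-{\cal K})u'\|_U\leq(e^{4\epsilon}-1)\|u'\|_U .
\label{dk}
\end{equation}
The gap $\lambda$ can be calculated from the first fit alone. It is positive whenever $U\to\infty$ at large velocity. Indeed, $A_b$ equals $\sin(b\kappa)/(\kappa\sinh b)$ with $\kappa=\sqrt{-\Delta-1}$ \cite{helg}, so it maps $L^2$ boundedly into the Sobolev space $H^1$. By Rellich's theorem $U^{-1/2}A_bU^{-1/2}$ is then compact. It is unitarily equivalent to ${\cal K}$, so the simple eigenvalue $1$ is isolated.

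For $\epsilon=0$ no gap is needed. Simplicity gives $u'\propto u$, so $g$ is constant, and $c_r$ is constant by Result 2. Thus $u'_r=Cu_r$ on ${\cal R}$, with one constant $C$. In case (A) we have $u_0=f$, and the proof of uniqueness is complete.

In case (B) we must still recover $f$ from the $u_r$. Put $S_r=\sinh r\,A_r$, extended as an odd function of $r$. Equation (\ref{prod}) reads $S_rS_s=\frac12\int_{r-s}^{r+s}S_x\,dx$. Apply $\partial_r\partial_s-\partial_s^2$ and set $s=r$. On smooth functions this gives $\dot S_r^2-S_r\ddot S_r=\dot S_0=1$, where the dot denotes $\partial_r$. Let $\eta(r)$ be smooth, supported inside ${\cal R}$ and of unit integral. Apply the last identity to a smooth function $\chi$ of compact support, multiply by $\eta$ and integrate by parts in $r$. The product of the outcome with $f$ is
\begin{equation}
(\chi,f)=-\int dr\,\sinh r\;\big(\dot\eta\,\dot S_r\chi+2\eta\,\ddot S_r\chi,\;u_r\big).
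\label{inv}
\end{equation}
So the $u_r$ in the window determine $f$, and every smooth local average of $f$ is a smooth local average of them.

\medskip\noindent
{\bf Result 3.} {\it For data of type (A) or (B), two exact fits have the same $W$, $F$ and $f$ up to constant factors. If $\lambda>0$, two fits of accuracies $\delta$ and $\delta'$ satisfy
\begin{equation}
\min_C\frac{\|A_a(f'-Cf)\|_U}{\|A_af'\|_U}\leq\frac{e^{4(\delta+\delta')}-1}{\lambda}.
\label{fbound}
\end{equation}
In case (A), $A_a$ is the identity, and the exact fit is given by
\begin{equation}
\frac{W_0}{W_b}=\max_h\frac{(h,A_bh)}{\int(N_b/N_0)\,h^2\,dv},
\qquad f\propto\mbox{the maximizer},\qquad F\propto\frac{N_0}f .
\label{var}
\end{equation}}

Equation (\ref{var}) restates ${\cal K}\leq1$ and the simplicity of its top eigenvalue, because $N_b/N_0=(W_b/W_0)U$. In the heavy quark limit, the spectrum of one excited meson thus replaces both inputs of \cite{li}. The number of states cannot be reduced. With a single narrow state, every positive $f$ gives an exact fit on choosing $F=N_r/(W_ru_r)$.

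Two remarks concern the range of the data. For boost-invariant distributions, write $dv=d^2{\bf v}_\perp dY$ and take all integrals per unit rapidity $Y$. The operators $A_r$ and $\Delta$ preserve boost invariance and remain symmetric, so the proofs of both sections carry over. Next, suppose that (\ref{fit}) is known only inside an acceptance which contains at least a fraction $1-\beta$ of each side of (\ref{recip}). The two restricted integrals then differ by a factor of at most $1/(1-\beta)$. This adds $|\ln(1-\beta)|$ to the right side of (\ref{wbound}).

\section{Analytical estimation}

Let $y$ be the rapidity relative to a static medium, and take
\[
f=e^{-\mu\cosh y/T},\qquad F=e^{-m\cosh y/T_Q},\qquad \tau=\frac1T-\frac1{T_Q}>0 .
\]
With $E_Q=\sqrt{m^2+q^2}$ and $\omega=\sqrt{\mu^2+q^2}$, the average in (\ref{master}) is elementary:
\begin{equation}
N=W(M)\exp\Big[-\Big(\frac{E_Q}{T_Q}+\frac\omega T\Big)\cosh y\Big]\,
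\frac{\sinh(q\tau\sinh y)}{q\tau\sinh y}.
\label{thermal}
\end{equation}
At threshold $dE_Q/dM=\mu/M_0$, $d\omega/dM=m/M_0$ and $dq^2/dM=2m\mu/M_0$. Using $\Delta\cosh y=3\cosh y$, we find from (\ref{schr})
\[
V=\zeta^2\sinh^2y-3\zeta\cosh y+{\rm const},\qquad \zeta=\frac{m\mu\tau}{m-\mu}.
\]
Its ground state is $\Psi\propto e^{-\zeta\cosh y}$, and (\ref{recon}) returns $T$ and $T_Q$ separately, for any $W$. This checks (\ref{expand}) independently.

In the heavy quark limit, with $\xi=\mu/T$,
\[
u_r=e^{-\xi\cosh r\cosh y}\,\frac{\sinh(\xi\sinh r\sinh y)}{\xi\sinh r\sinh y}.
\]
At large $y$, $\ln u_r\simeq-\xi e^{-r}\cosh y$. It follows that $U\to\infty$ in both cases (A) and (B), since $\nu$ gives weight to radii $r>a$. The gap in (\ref{fbound}) is therefore open for a thermal medium. It also follows that an equal-velocity analysis, which identifies $u_r$ with $f$, would infer from the tail the temperature $Te^r$. For $q=\mu$ this is too large by a factor $1+\sqrt2$.

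The integrability condition of Result 1 cannot be omitted. Let $\ell$ be a future null vector, and consider the family
\[
F=e^{-p^0/T}(\ell\cdot p)^{-\alpha},\qquad f=e^{-k^0/T}(\ell\cdot k)^{\alpha}.
\]
In the rest frame of $P$, $\ell\cdot k/\ell\cdot p=(\omega-q\cos\vartheta)/(E_Q+q\cos\vartheta)$. The angular average of any power of this ratio depends on $M$ alone and can be absorbed in $W$. All values of $\alpha$ therefore fit the same spectrum. The case $\alpha=0$ is complete equilibrium, where $\Psi=1$. The condition $m\neq\mu$ is needed too, since for equal masses the meson spectrum is unchanged when $F$ and $f$ are exchanged.

Finally we estimate the recoil term in (\ref{budget}). Take $\mu=0.3$ GeV and place the vector meson at threshold. For $(D^*,D_2^*)$, with masses $2.01$ and $2.46$ GeV, one finds $q=0.58$ GeV and $r_Q=0.33$. For $(B^*,B_2^*)$, with masses $5.32$ and $5.74$ GeV, one finds $q=0.61$ GeV and $r_Q=0.12$. A spectrum $F\propto(v^0)^{-L}$ has $|\nabla\ln F|\leq L$. For $L$ of several units the worst-case bounds of Section 3 are thus weak at the physical masses, especially for charm. Result 1 has no recoil error.

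\section{Conclusions and discussions}

The combination probe of the QGM was formulated with an external matrix element and a calculated heavy quark spectrum. We have shown that, under the stated conditions, the heavy hadron spectra determine both of them, together with the parton distribution of the matter. What remains free is the two constant rescalings which leave the product $WFf$ unchanged. The reconstruction is exact in the masses in Equations (\ref{schr}) and (\ref{recon}). In the heavy quark limit it needs only two inclusive spectra, as in Equation (\ref{var}).

These results follow from assumptions (a) and (b), which we have not derived from QCD. Parton widths, and sudden formation of hadrons below threshold, lie outside (a). Collective flow correlates the two quarks \cite{hr} and so violates (b). We control this only through $\delta_{\rm corr}$ in Section 3. Some such restriction is unavoidable, since a correlation depending on $p\cdot k$ alone cannot be told apart from a change of $W$. The spectra are those of the combination component. Fragmentation must be subtracted, as in \cite{li}, and feed-down and hadronic rescattering must be removed or counted in $\delta_{\rm exp}$. The analytic part of Result 1 is a statement of uniqueness and carries no error bound. We have analysed no data.

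Since $W$ is now an output, its universality can be tested. Ratios $W_r/W_s$ extracted at different centralities and beam energies must agree within (\ref{wbound}), although $F$ and $f$ change. The equality of the meson and baryon potentials in (\ref{schr}) gives a second test, within a single class of events.

\end{document}
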